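\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{tikz}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\Emb}{\#\textsc{Emb}^{(K_{a,b})}}
\newcommand{\Detect}{\textsc{Colorful $K_{a,b}$-Detection}}
\newcommand{\Dist}{\mathcal{K}_{a,b,n}}
\newcommand{\Col}{\mathcal{C}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\sd}{\mathbin{\triangle}}
\DeclareMathOperator{\sub}{sub}
\DeclareMathOperator{\polylog}{polylog}

\title{A Short Proof of the Average-Case Hardness of Counting Bicliques}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Hirahara and Shimizu (SODA 2021) on counting $K_{a,b}$ subgraphs in a random bipartite graph.
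\begin{description}
\item[Nearly Optimal Complexity.]
For constants $a\ge 8$ and $b$, the count can be computed on every graph in time $n^{a+o(1)}$. Under SETH, for all $a\ge3$ and $\epsilon>0$ there is a $b$ for which every $O(n^{a-\epsilon})$-time algorithm fails on a constant fraction of random inputs. Since SETH has recently been announced to be false, we also derive the lower bound from the $a$-Orthogonal Vectors Conjecture, which is open.
\item[One-Step Reduction to the Average Case.]
An alternating sum of the biclique counts of $2^{ab}$ uniformly random graphs equals a randomly signed count of the colorful bicliques of a worst-case graph. This identity replaces the finite fields, Reed--Muller decoding, binary expansion and color-removal step of the original proof.
\end{description}
The lower bound is proved from the definitions. The upper bound uses rectangular matrix multiplication, as the original one does.
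\end{abstract}

\section{Introduction}

A worst-case lower bound shows that hard inputs exist, but it does not say how to produce them. Applications such as proofs of work need hard inputs that are easy to sample, together with an algorithm whose running time matches the lower bound. Hirahara and Shimizu~\cite{HS21} obtained matching bounds of this kind for counting bicliques in random bipartite graphs. The purpose of this paper is to prove their main theorem by a much shorter argument.

Let $\Emb$ be the problem of counting the embeddings (injective homomorphisms) of the complete bipartite graph $K_{a,b}$ in a given graph. The inputs come from the following distribution.

\begin{definition}[The Distribution $\Dist$ \cite{HS21}]
Pick $(\alpha,\beta)\in[a]\times[b]$ uniformly, and output a uniformly random bipartite graph with $\alpha n$ left vertices and $\beta n$ right vertices.
\end{definition}

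Put $\delta_{a,b}:=1/(40ab\cdot4^{ab})$. The Strong Exponential Time Hypothesis (SETH) and the $a$-Orthogonal Vectors Conjecture ($a$-OVC) are recalled in Section~\ref{sec:def}.

\begin{theorem}[Complexity of Counting $K_{a,b}$]\label{thm:main}
\leavevmode
\begin{enumerate}
\item For all constants $a\ge8$ and $b\ge1$, the problem $\Emb$ can be solved on every $n$-vertex graph in time $n^{a+o(1)}$.
\item Let $a\ge3$ and $\epsilon>0$ be constants, and assume SETH or $a$-OVC. Then there is a constant $b=b(a,\epsilon)$ such that no $O(n^{a-\epsilon})$-time randomized heuristic solves $(\Emb,\Dist)$ with success probability $1-\delta_{a,b}$.
\end{enumerate}
\end{theorem}

This contains the main theorem of Hirahara and Shimizu~\cite[Theorem~1.2]{HS21}, which excludes success probability $1-(\log n)^{-C}$ for a large constant $C$. Indeed, for every $C>0$ we have $(\log n)^{-C}\le\delta_{a,b}$ once $n$ is large.

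The status of the hypothesis has changed since that theorem appeared. Subexponential algorithms for $k$-SAT were announced in October 2026~\cite{Ope26,Cla26}, and they make every statement conditioned on SETH vacuously true. We do not use them. Doing so would move the whole difficulty into a satisfiability algorithm and would say nothing about bicliques. Our reductions are unconditional, and the version of item~2 based on $a$-OVC keeps its meaning, because that conjecture remains open (see~\cite{Chu26}). The reductions of~\cite{HS21} also pass through $a$-OVC.

The original proof yields in addition a reduction from worst-case \emph{exact} counting to the average case. Theorem~\ref{thm:main} does not need it, but Section~\ref{sec:exact} recovers it from the same identity. We do not treat the interactive proofs or the hardness amplification theorems of~\cite{HS21}.

\section{Overview of the Proof}

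Figure~\ref{fig:outline} shows the proof of the lower bound. For either hypothesis it consists of two reductions.

\begin{figure}[ht]
\centering
\begin{tikzpicture}
\node[draw] (sat) at (0,0.7) {$k$-SAT};
\node[draw] (ov) at (0,-0.7) {$a$-OV};
\node[draw] (det) at (5.2,0) {\Detect};
\node[draw] (avg) at (12,0) {$(\Emb,\Dist)$};
\draw[->] (sat.east) -- node[above=5pt] {\footnotesize Lemma~\ref{lem:sat}} (det.west);
\draw[->] (ov.east) -- node[below=5pt] {\footnotesize Lemma~\ref{lem:ov}} (det.west);
\draw[->] (det) -- node[above] {\footnotesize Theorem~\ref{thm:detect}} (avg);
\end{tikzpicture}
\caption{The reductions behind item~2 of Theorem~\ref{thm:main}.}\label{fig:outline}
\end{figure}

\subsection{Worst-Case Hardness of Colorful Bicliques}

Fix disjoint \emph{classes} $U_1,\dots,U_a,W_1,\dots,W_b$ of $n$ vertices each, and let
\[
\Omega:=(U_1\cup\dots\cup U_a)\times(W_1\cup\dots\cup W_b).
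\]
We identify a bipartite graph on these vertices with its edge set, a subset of $\Omega$. A \emph{copy} is a subset of $\Omega$ that forms a $K_{a,b}$, in either orientation. It is \emph{colorful} if it has one vertex in each class. Let $\Col(X)$ be the set of colorful copies contained in $X$. The problem \Detect{} asks whether $\Col(X)\neq\emptyset$ for a given $X\subseteq\Omega$.

This problem expresses satisfiability directly. The $a$ left vertices choose an assignment, and each right vertex certifies that some of the clauses are satisfied. No sparsification lemma is needed.

\subsection{From Detection to Average-Case Counting}

\begin{theorem}[Detection Reduces to Average-Case Counting]\label{thm:detect}
Let $a,b\ge1$ be constants. If a $T(n)$-time randomized heuristic solves $(\Emb,\Dist)$ with success probability $1-\delta_{a,b}$, then \Detect{} can be solved on every input in randomized time $O(T(n)+n^2)$.
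\end{theorem}

\paragraph*{Proof Idea.}
Split the input $X$ into $ab$ pieces, one for each pair of classes $(U_i,W_j)$. Take a random graph $R$ and flip in it the edges of some of these pieces. Each of the $2^{ab}$ graphs obtained in this way is uniformly random, so the heuristic can count its bicliques. In the alternating sum of these counts, a copy cancels unless it uses an edge from every piece. A copy has only $ab$ edges, so the survivors are exactly the colorful copies in $X$. They appear with random signs, and the sum is nonzero with constant probability if there is any survivor.

\subsection{Related Work}

\paragraph*{The Original Proof.}
Building on~\cite{BRSV17,GR18,BBB19}, Hirahara and Shimizu encode the colorful count as a polynomial over a large prime field and decode it locally as a Reed--Muller codeword. They then expand the random field elements into almost uniform bits, and finally remove the colors by inclusion--exclusion. We keep their intermediate problem, \Detect{}, and none of these steps.

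\paragraph*{Reductions Modulo 2.}
The closest precedents concern parities. Boix-Adser\`a, Brennan and Bresler~\cite{BBB19} reduced clique detection to clique parity, and the latter to its average case with constant error. Goldreich~\cite{Gol20} gave a short proof of these results by self-correcting a polynomial over $\mathbb F_2$. Dalirrooyfard, Lincoln, Saha and Vassilevska Williams~\cite{DLSW25} extended this approach to general patterns. They also handle integer-valued polynomials, by combining a sum over sign patterns with binary expansion.

With these tools one can assemble a proof of Theorem~\ref{thm:detect}, for some constant error, from three reductions. The first passes from detection to colorful parity by deleting random edges. The second passes to random colorful instances by self-correction. The third removes the colors by inclusion--exclusion, as in~\cite{HS21} or in the ``inclusion-edgesclusion'' of~\cite{DLW20}. Thus we do not regard the constant error as the novelty. Our contribution is to observe that one alternating sum, taken over the integers and applied to the \emph{uncolored} count, does the work of all three. The sum itself is an instance of the classical polarization identity. Lemma~\ref{lem:nonzero} is a case of the standard bound on the zeros of a multilinear polynomial (see~\cite{NS94}).

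\paragraph*{Worst-Case Bounds.}
Lemma~\ref{lem:sat} uses the split-and-list method~\cite{Wil05,PW10}. It is essentially the compatibility graph of Bringmann and Slusallek~\cite{BS21}, built from the formula rather than from a hypergraph. Lemma~\ref{lem:ov} is a lighter form of the gadget in~\cite{HS21}. The algorithm is that of~\cite{HS21}, which follows~\cite{EG04,PW10}. We have only removed the case analysis and the symmetry factors.

\subsection{Organization}

Section~\ref{sec:def} fixes the definitions and Section~\ref{sec:avg} proves Theorem~\ref{thm:detect}. Section~\ref{sec:worst} gives the worst-case bounds and completes the proof of Theorem~\ref{thm:main}. Section~\ref{sec:exact} is a supplement on exact counting.

\section{Formal Definitions}\label{sec:def}

\paragraph*{Notation and Model.}
We write $[m]=\{1,\dots,m\}$, use $\sd$ for symmetric difference, and take logarithms to base~2 unless a base is shown. Graphs are simple. We work on a word RAM with $O(\log n)$-bit words, and hidden constants may depend on all fixed parameters. Throughout, $d:=ab$. For $G\subseteq\Omega$, let $\sub(G)$ be the number of copies contained in $G$. It equals the number of embeddings divided by the constant $|\mathrm{Aut}(K_{a,b})|$.

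\paragraph*{Hypotheses.}
As in~\cite{HS21}, the hypotheses refer to randomized algorithms, which must be correct with probability at least $3/4$ on each input.
\begin{itemize}
\item SETH~\cite{IPZ01}: for every $\gamma>0$ there is a $k$ such that $k$-SAT on $N$ variables cannot be solved in time $O(2^{(1-\gamma)N})$.
\item $a$-OVC: for every $\epsilon>0$ there is a $c$ such that $a$-OV in dimension at most $c\log n$ cannot be solved in time $O(n^{a-\epsilon})$. In $a$-OV we are given $a$ lists of $n$ Boolean vectors. We must decide whether one can pick a vector from each list so that, in every coordinate, some picked vector is zero.
\end{itemize}

\paragraph*{Heuristics.}
Following~\cite{HS21}, a randomized heuristic $A$ solves $(\Emb,\Dist)$ with \emph{success probability} $1-\delta$ if, for all large $n$,
\[
\Pr_{G\sim\Dist}\Bigl[\Pr_A[A\text{ is correct on }G]\ge3/4\Bigr]\ge1-\delta .
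\]
Our reductions solve the remaining bounded-size inputs by brute force.

Run $A$ independently $O(\log(1/\delta))$ times and take the most frequent answer. This errs with probability at most $2\delta$ over $G$ and the coins together. The event $(\alpha,\beta)=(a,b)$ has probability $1/d$, and conditioned on it $G$ is a uniform subset of $\Omega$. Dividing the answer by $|\mathrm{Aut}(K_{a,b})|$, we get an algorithm $A'$ with
\begin{equation}\label{eq:oracle}
\Pr_{G,\,A'}[A'(G)\neq\sub(G)]\le2d\delta\qquad\text{for uniformly random }G\subseteq\Omega.
\end{equation}

\section{Average-Case Complexity of Counting $K_{a,b}$}\label{sec:avg}

Call the $d$ sets $U_i\times W_j$ \emph{blocks}; they partition $\Omega$. For $X\subseteq\Omega$ and a set $S$ of blocks, let $X_S$ consist of the edges of $X$ that lie in a block of $S$. For $R\subseteq\Omega$ define
\[
\Delta_X(R):=\sum_{S}(-1)^{|S|}\sub(R\sd X_S),
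\]
where $S$ ranges over all $2^d$ sets of blocks.

\subsection{Step 1: Only the Colorful Copies Survive}

\begin{lemma}\label{lem:identity}
For all $X,R\subseteq\Omega$,
\[
\Delta_X(R)=\sum_{F\in\Col(X)}(-1)^{|F\setminus R|}.
\]
\end{lemma}

\begin{proof}
A copy $F\subseteq\Omega$ contributes $\sum_S(-1)^{|S|}\,\one[F\subseteq R\sd X_S]$ to $\Delta_X(R)$.

Suppose that $F\cap X$ misses some block. Adding that block to $S$ or removing it changes the sign but not the indicator, so $F$ contributes $0$.

Suppose instead that $F\cap X$ meets all $d$ blocks, as it does whenever $F\in\Col(X)$. Since $|F|=d$, the copy $F$ lies in $X$ and has exactly one edge in each block. Its $a+b$ vertices meet all $a+b$ classes, so $F\in\Col(X)$. Now $F\subseteq R\sd X_S$ holds for exactly one $S$, namely the set of blocks in which the edge of $F$ is absent from $R$. This $S$ has size $|F\setminus R|$.
\end{proof}

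\subsection{Step 2: The Signed Count Is Often Nonzero}

\begin{lemma}\label{lem:nonzero}
If $\Col(X)\neq\emptyset$ and $R\subseteq\Omega$ is uniformly random, then $\Pr[\Delta_X(R)\neq0]\ge2^{-d}$.
\end{lemma}

\begin{proof}
Fix $F_0\in\Col(X)$ and condition on $R\setminus F_0$. Average
\[
(-1)^{|F_0\setminus R|}\Delta_X(R)=\sum_{F\in\Col(X)}(-1)^{|F_0\setminus R|+|F\setminus R|}
\]
over the $2^d$ choices of $R\cap F_0$. The term of $F_0$ is always $1$. Any other $F$ omits an edge of $F_0$, and flipping that edge in $R$ negates the term of $F$, so this term averages to $0$. The average is therefore $1$, and at least one of the $2^d$ choices has $\Delta_X(R)\neq0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:detect}]
Given $X$, sample $2^{d+1}$ independent uniform graphs $R\subseteq\Omega$. For each of them, evaluate $\Delta_X(R)$ from its definition, using $A'$ in place of $\sub$. Accept if some value is nonzero. This takes time $O(T(n)+n^2)$.

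There are $2\cdot4^d$ queries $R\sd X_S$, and each is uniformly distributed. By~\eqref{eq:oracle} and a union bound, all of them are answered correctly except with probability $2\cdot4^d\cdot2d\delta_{a,b}=1/10$. With correct answers, the algorithm rejects whenever $\Col(X)=\emptyset$, by Lemma~\ref{lem:identity}. If $\Col(X)\neq\emptyset$, then by Lemma~\ref{lem:nonzero} all the true values vanish with probability at most $(1-2^{-d})^{2^{d+1}}\le e^{-2}$. The total error is at most $1/10+e^{-2}<1/4$.
\end{proof}

\section{Worst-Case Complexity of Bicliques}\label{sec:worst}

\subsection{SETH-Hardness of Colorful Detection}

\begin{lemma}\label{lem:sat}
Fix $a$ and $k$, and let $b=\binom{ak}{k}$. Given a $k$-CNF formula on $N$ variables with $ak\mid N$, one can construct in time $n^2N^{O(1)}$ a graph $X\subseteq\Omega$ with class size $n=2^{N/a}$ such that $\Col(X)\neq\emptyset$ if and only if the formula is satisfiable.
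\end{lemma}

\begin{proof}
Split the variables into $ak$ groups of equal size. Let $Q_1,\dots,Q_b$ be all the unions of $k$ groups, and let $P_1,\dots,P_a$ be $a$ such unions that partition the variables. Each of these sets has $N/a$ variables, and the variables of any clause lie in some $Q_j$.

Let $U_i$ be the set of assignments to $P_i$, and let $W_j$ be the set of assignments to $Q_j$. Join $u\in U_i$ to $w\in W_j$ if they agree on $P_i\cap Q_j$ and $w$ satisfies every clause whose variables lie in $Q_j$.

A choice of $u_1\in U_1,\dots,u_a\in U_a$ is the same as a full assignment $x$. These vertices have a common neighbor in $W_j$, necessarily the restriction of $x$ to $Q_j$, exactly when $x$ satisfies the clauses inside $Q_j$. So they extend to a colorful copy exactly when $x$ satisfies the formula.
\end{proof}

\subsection{OV-Hardness of Colorful Detection}

\begin{lemma}\label{lem:ov}
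Fix $a\ge2$ and $c>0$, and let $b=\lceil2c\log a\rceil$. For $n\ge a$, the problem $a$-OV in dimension at most $c\log n$ reduces in time $O(n^2\log n)$ to one instance of \Detect{} with class size $n$.
\end{lemma}

\begin{proof}
Since $b\lfloor\log_an\rfloor\ge\frac b2\log_an\ge c\log n$, we can split the coordinates into sets $Q_1,\dots,Q_b$ of size at most $\log_an$. Let $U_i$ be the $i$th list. Let $W_j$ be the set of functions $w\colon Q_j\to[a]$, padded to size $n$ with isolated vertices. Join $u\in U_i$ to a function $w\in W_j$ if $u$ is zero on $w^{-1}(i)$.

Vectors $u_1\in U_1,\dots,u_a\in U_a$ have a common neighbor in $W_j$ exactly when each coordinate in $Q_j$ is zero in one of them. So they extend to a colorful copy exactly when they form a solution.
\end{proof}

\subsection{Counting in Time $n^{a+o(1)}$}

Coppersmith~\cite{Cop97} proved that, for $\gamma\le0.294$, an $m\times m^\gamma$ matrix can be multiplied by an $m^\gamma\times m$ matrix in $m^{2+o(1)}$ arithmetic operations. We use the case $\gamma=1/4$. This is the only external result in the proof of Theorem~\ref{thm:main}.

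\begin{fact}[\cite{Cop97}]\label{fact:mm}
The integer product of an $n^4\times n$ matrix and an $n\times n^4$ matrix, both with entries in $\{0,1\}$, can be computed in time $n^{8+o(1)}$.\footnote{As usual, and as in~\cite[Proposition~2.3]{HS21}, this means time $O(n^{8+\eta})$ for every fixed $\eta>0$. The algorithm applies a fixed rational bilinear scheme recursively, so after clearing denominators all numbers have $O(\log n)$ bits.}
\end{fact}

\begin{proposition}\label{prop:algo}
For constants $a\ge8$ and $b\ge1$, the problem $\Emb$ can be solved in time $n^{a+o(1)}$.
\end{proposition}

\begin{proof}
Let $V$ be the vertex set of the input. For $u\in V^a$, let $\nu(u)$ be the number of common neighbors of the entries of $u$. An embedding consists of a tuple $u$ with distinct entries and a sequence of $b$ distinct common neighbors. (No common neighbor is an entry of $u$, since there are no loops.) Hence the answer is
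\[
\sum_{u\in V^a\text{ with distinct entries}}\nu(u)\,(\nu(u)-1)\cdots(\nu(u)-b+1),
\]
and it suffices to compute all the values $\nu(u)$.

For each $z\in V^{a-8}$, let $M_z$ be the $V^4\times V$ matrix whose entry $M_z[x,v]$ is $1$ if $v$ is adjacent to every entry of $x$ and of $z$, and $0$ otherwise. Then $(M_zM_z^{\top})[x,y]=\nu(x,y,z)$. By Fact~\ref{fact:mm}, these $n^{a-8}$ products take time $n^{a+o(1)}$ in total.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Item~1 is Proposition~\ref{prop:algo}. For item~2 we may assume $\epsilon<1$, so that $a-\epsilon>2$. If the conclusion fails, then Theorem~\ref{thm:detect} solves \Detect{} in time $O(n^{a-\epsilon})$ for every $b$.

Given a $k$-CNF formula, add fewer than $ak$ unused variables and apply Lemma~\ref{lem:sat}. This solves $k$-SAT in time $2^{(1-\epsilon/a)N}N^{O(1)}$ for every $k$, so SETH fails with $\gamma=\epsilon/(2a)$. Likewise, Lemma~\ref{lem:ov} solves $a$-OV in dimension $c\log n$ in time $O(n^{a-\epsilon})$ for every $c$, so $a$-OVC fails. \qed

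\section{Worst-Case-to-Average-Case Reduction for Exact Counting}\label{sec:exact}

This section is not needed for Theorem~\ref{thm:main}. It shows that Lemma~\ref{lem:identity} also gives the exact-counting reduction of~\cite[Theorem~2.7]{HS21}. We adapt the binary expansion of~\cite{BBB19} by using signed digits, which makes every query exactly uniform and avoids finite fields. The last paragraph of the proof follows~\cite{HS21} and rests on an identity of Lov\'asz~\cite{Lov12}.

\begin{theorem}[Exact Counting Reduces to the Average Case]
Let $a,b\ge1$ be constants. If a $T(n)$-time randomized heuristic solves $(\Emb,\Dist)$ with success probability $1-(\log n)^{-ab-1}$, then $\Emb$ can be solved on every $n$-vertex graph in randomized time $(T(n)+n^2)\polylog(n)$.
\end{theorem}

\begin{proof}
We first compute $|\Col(X)|$ for an arbitrary $X\subseteq\Omega$. For $y\in\mathbb Z^\Omega$, let
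\[
f(y):=\sum_{F\in\Col(\Omega)}\ \prod_{e\in F}y_e .
\]
This form is linear in the entries of each block, and $f(\one_X)=|\Col(X)|$. Let $\sigma_R\in\mathbb Z^\Omega$ be $1$ on $R$ and $-1$ elsewhere. With entrywise products, Lemma~\ref{lem:identity} says that $\Delta_X(R)=f(\one_X\sigma_R)$. Note also that $\one_X=\one_X\sigma_R+2\cdot\one_{X\setminus R}$.

Let $t=\lceil\log(8d^2n^2)\rceil$, and sample independent uniform graphs $R^0,\dots,R^{t-1}\subseteq\Omega$. Put $X^0=X$ and $X^{l+1}=X^l\setminus R^l$. Then $X^t=\emptyset$ except with probability $dn^22^{-t}\le1/(8d)$. In that case $\one_X=\sum_{l<t}2^l\,\one_{X^l}\sigma_{R^l}$, and expanding $f$ block by block gives
\[
|\Col(X)|=\sum_{\lambda}2^{\sum_B\lambda(B)}\,\Delta_{X^\lambda}(R^\lambda).
\]
Here $\lambda$ ranges over the maps from blocks to $\{0,\dots,t-1\}$, and $X^\lambda$ and $R^\lambda$ agree on each block $B$ with $X^{\lambda(B)}$ and $R^{\lambda(B)}$, respectively.

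Evaluate the right-hand side using $A'$. The graph $X^\lambda$ depends only on the sets $R^l\cap B$ with $l<\lambda(B)$. Thus $R^\lambda$ is uniform and independent of $X^\lambda$, and each of the $(2t)^d$ queries is uniform. By~\eqref{eq:oracle}, we obtain $|\Col(X)|$ except with probability
\[
1/(8d)+(2t)^d\cdot2d(\log n)^{-d-1},
\]
which is at most $1/(4d)$ for large $n$.

Now let $G$ be an $n$-vertex graph. For $p\in[a]$ and $q\in[b]$, let $h_{p,q}$ and $e_{p,q}$ count the homomorphisms and the embeddings of $K_{p,q}$ in $G$. Take $U_1,\dots,U_p,W_1,\dots,W_q$ to be replicas of $V(G)$, joined according to adjacency in $G$. In every other class, leave all but one vertex isolated, and join that vertex to all vertices on the opposite side except those left isolated in this way. The resulting graph $X$ has $|\Col(X)|=h_{p,q}$. So we can compute all $d$ numbers $h_{p,q}$ with probability at least $3/4$. A homomorphism can merge only vertices on the same side of $K_{p,q}$. Hence
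\[
h_{p,q}=\sum_{i\le p,\ j\le q}s_{p,i}\,s_{q,j}\,e_{i,j},
\]
where $s_{p,i}$ is the number of partitions of $[p]$ into $i$ nonempty parts. The coefficient of $e_{p,q}$ is $1$, so solving these equations in increasing order of $p+q$ yields $e_{a,b}$.
\end{proof}

\begin{thebibliography}{DLSW25}

\bibitem[BBB19]{BBB19}
E.~Boix-Adser\`a, M.~Brennan, and G.~Bresler.
The average-case complexity of counting cliques in Erd\H{o}s--R\'enyi hypergraphs.
In \emph{FOCS}, 2019.

\bibitem[BRSV17]{BRSV17}
M.~Ball, A.~Rosen, M.~Sabin, and P.~N. Vasudevan.
Average-case fine-grained hardness.
In \emph{STOC}, 2017.

\bibitem[BS21]{BS21}
K.~Bringmann and J.~Slusallek.
Current algorithms for detecting subgraphs of bounded treewidth are probably optimal.
In \emph{ICALP}, 2021. arXiv:2105.05062.

\bibitem[Chu26]{Chu26}
N.~Chukhin.
Exhaustive search is hard to beat in constant depth for hyperclique and orthogonal vectors.
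arXiv:2611.06231, 2026.

\bibitem[Cla26]{Cla26}
Claude (Anthropic).
A $2^{o(n)}$ time algorithm for 3-SAT.
Preprint, October 2026.

\bibitem[Cop97]{Cop97}
D.~Coppersmith.
Rectangular matrix multiplication revisited.
\emph{Journal of Complexity}, 13(1):42--49, 1997.

\bibitem[DLSW25]{DLSW25}
M.~Dalirrooyfard, A.~Lincoln, B.~Saha, and V.~Vassilevska Williams.
Average-case hardness of parity problems: Orthogonal vectors, $k$-SUM and more.
In \emph{SODA}, 2025. arXiv:2503.21951.

\bibitem[DLW20]{DLW20}
M.~Dalirrooyfard, A.~Lincoln, and V.~Vassilevska Williams.
New techniques for proving fine-grained average-case hardness.
In \emph{FOCS}, 2020. arXiv:2008.06591.

\bibitem[EG04]{EG04}
F.~Eisenbrand and F.~Grandoni.
On the complexity of fixed parameter clique and dominating set.
\emph{Theoretical Computer Science}, 326:57--67, 2004.

\bibitem[Gol20]{Gol20}
O.~Goldreich.
On counting $t$-cliques mod 2.
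ECCC TR20-104, 2020.

\bibitem[GR18]{GR18}
O.~Goldreich and G.~N. Rothblum.
Counting $t$-cliques: Worst-case to average-case reductions and direct interactive proof systems.
In \emph{FOCS}, 2018.

\bibitem[HS21]{HS21}
S.~Hirahara and N.~Shimizu.
Nearly optimal average-case complexity of counting bicliques under SETH.
In \emph{SODA}, 2021. Numbering refers to arXiv:2010.05822.

\bibitem[IPZ01]{IPZ01}
R.~Impagliazzo, R.~Paturi, and F.~Zane.
Which problems have strongly exponential complexity?
\emph{Journal of Computer and System Sciences}, 63(4):512--530, 2001.

\bibitem[Lov12]{Lov12}
L.~Lov\'asz.
\emph{Large Networks and Graph Limits}.
American Mathematical Society, 2012.

\bibitem[NS94]{NS94}
N.~Nisan and M.~Szegedy.
On the degree of Boolean functions as real polynomials.
\emph{Computational Complexity}, 4:301--313, 1994.

\bibitem[Ope26]{Ope26}
OpenAI.
The Exponential Time Hypothesis is false.
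Preprint, October 2026.

\bibitem[PW10]{PW10}
M.~P\u{a}tra\c{s}cu and R.~Williams.
On the possibility of faster SAT algorithms.
In \emph{SODA}, 2010.

\bibitem[Wil05]{Wil05}
R.~Williams.
A new algorithm for optimal 2-constraint satisfaction and its implications.
\emph{Theoretical Computer Science}, 348:357--365, 2005.

\end{thebibliography}
\end{document}
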